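\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\Irr}{\widehat\Gamma_{\mathrm{fin}}}

\begin{document}
\title{On $\ell$-open $C^*$-algebras that are not semiprojective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated unital $C^*$-algebra that is $\ell$-open but not semiprojective, disproving a conjecture of Blackadar. The construction uses property (T) and gives continuum many homotopy types of examples, none of which is weakly semiprojective or has the local lifting property. We also show that a separable $\ell$-open $C^*$-algebra with the lifting property is semiprojective in a stable sense.
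\end{abstract}
\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras are the noncommutative counterparts of absolute neighbourhood retracts (ANRs); see \cite{Bla85,Lor97}. Blackadar \cite{Bla16} proved that if $A$ is semiprojective, then every $^*$-homomorphism $A\to B/I$ sufficiently close to a liftable one is itself liftable. He called the algebras with this property \emph{$\ell$-open}, and conjectured that every separable $\ell$-open $C^*$-algebra is semiprojective, at least when it is finitely generated \cite[Section 6]{Bla16}.

The closest earlier work is that of Oyetunbi and Tikuisis \cite{OT} (see also \cite{Oye24}). Their main theorem says that $A$ is $\ell$-open if and only if it satisfies the Homotopy Lifting Theorem and all of the spaces $\Hom(A,B)$ are locally path-connected. In topology, the homotopy extension property and local contractibility together characterize ANRs \cite[Theorem IV.2.4]{Hu65}, and they used this to prove the conjecture for unital commutative algebras. More recently, Kania and Niwi\'nski proved the analogue of the conjecture for Banach lattices \cite[Theorem D]{KN}.

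We show that the conjecture is false, even for finitely generated algebras.

\begin{thm}[see Theorems \ref{thm:open}, \ref{thm:notsp} and \ref{thm:many}]\label{thm:main}
There is a unital $C^*$-algebra $A$, generated by three elements, such that:
\begin{enumerate}
\item $A$ is $\ell$-open;
\item $A$ is not weakly semiprojective, and in particular not semiprojective;
\item $A$ does not have the local lifting property.
\end{enumerate}
Moreover, there are continuum many such algebras, no two of which are homotopy equivalent.
\end{thm}

Thus the equivalent conditions in the main theorem of \cite{OT} describe a class strictly larger than the semiprojective algebras, and the topological characterization of ANRs does not carry over. Part of the conjecture survives once completely positive lifts are assumed to exist.

\begin{thm}[see Theorem \ref{thm:LP}]
Let $A$ be a separable $\ell$-open $C^*$-algebra with the lifting property. Then every semiprojectivity problem for $A$ in a unital $C^*$-algebra can be solved after adding a partially liftable representation on the standard Hilbert module.
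\end{thm}

We do not know whether the conjecture itself holds for algebras with the lifting property, or for nuclear algebras.

Our examples are universal for a ``germ'' of a representation of a property (T) group. Nearby germs are conjugate in an $L^2$ sense. An infinite sequence of isometries provides enough room to lift the conjugation, and all remaining relations are convex and lift as well. This gives $\ell$-openness. Forbidding infinitely many finite-dimensional representations of the group preserves $\ell$-openness but destroys semiprojectivity.

Several ingredients adapt known ideas. The use of Kazhdan projections to obstruct lifting goes back to Wassermann \cite{Was91}, and producing intertwiners from property (T) is the rigidity principle of Connes and Jones \cite{CJ85}. Lemma \ref{lem:convex} is a quasicentral approximate unit argument in the tradition of \cite{Arv77,LS12}. Lemma \ref{lem:room} builds on Blackadar's proof that $\mathcal O_\infty$ is semiprojective \cite{Bla04}. The counting argument in Theorem \ref{thm:many} is in the spirit of \cite{JP95}.

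\section{Preliminaries}

Ideals are closed and two-sided, $\pi_I:B\to B/I$ is the quotient map, and $\Hom(A,B)$ carries the point-norm topology. Isometries are called \emph{orthogonal} if their ranges are pairwise orthogonal. We write $E_\infty=\ell^\infty(E)/c_0(E)$.

\begin{defn}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item $A$ is \emph{$\ell$-open} if $\pi_I\circ\Hom(A,B)$ is open in $\Hom(A,B/I)$ for every $C^*$-algebra $B$ and every ideal $I$ of $B$.
\item $A$ is \emph{semiprojective} if, whenever $J_1\subseteq J_2\subseteq\cdots$ are ideals of $B$ and $J=\overline{\bigcup_nJ_n}$, every $\varphi\in\Hom(A,B/J)$ lifts to some $B/J_n$. It is \emph{weakly semiprojective} if every such $\varphi$ is a point-norm limit of $^*$-homomorphisms that lift to some $B/J_n$.
\item $A$ has the \emph{lifting property} if every completely positive contractive (c.p.c.) map $A\to B/I$ has a c.p.c.\ lift. A unital $A$ has the \emph{local lifting property} if every unital completely positive map $A\to B/I$ has a c.p.c.\ lift on each finite-dimensional operator system in $A$.
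\end{enumerate}
\end{defn}

Throughout, $\otimes$ is the \emph{maximal} tensor product and $\odot$ the algebraic one. We regard unital algebras $B$ and $E$ as commuting subalgebras of $B\otimes E$, and abbreviate $\psi\otimes\id$ to $\psi$ when $\psi$ is a $^*$-homomorphism on $B$. The kernel of $B\otimes E\to(B/I)\otimes E$ is $I\otimes E$. An approximate unit of $I$ that is quasicentral in $B$ is an approximate unit of $I\otimes E$ that is quasicentral in $B\otimes E$.

Fix a discrete group $\Gamma$ with property (T) for which the set $\Irr$ of classes of finite-dimensional irreducible unitary representations is infinite. For example, take $\Gamma=\mathrm{SL}_3(\mathbb Z)$; see \cite{BHV}. Fix a surjection onto $\Gamma$ from a finitely generated free group $\F$, and let $S$ consist of the free generators and their inverses. Elements of $S$ also denote their images in $\Gamma$, and $|g|$ is word length. Put
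\[ D=C^*(\F),\qquad D_\Gamma=C^*(\Gamma), \]
and denote the canonical unitaries in either algebra by $u_g$.

We recall two facts about $D$. The first is Pisier's tensor product characterization of the lifting property \cite{Pis22}, applied to $D$, which has that property by \cite{Kir94}. The second is the archimedean Positivstellensatz \cite[Theorem 1 and Example 4]{Oza13}.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item For any $C^*$-algebras $B_n$, the canonical map $(\prod_nB_n)\otimes D\to\prod_n(B_n\otimes D)$ is injective.
\item If $B$ is unital and $Y=Y^*\in B\odot\mathbb C[\F]$ satisfies $Y\geq1$ in $B\otimes D$, then $Y$ is a finite sum of elements $X^*X$ with $X\in B\odot\mathbb C[\F]$.
\end{enumerate}
\end{thm}

Property (T) enters through the following lemma, whose constant $\theta$ is fixed from now on.

\begin{lem}\label{lem:theta}
There is $\theta\in(0,1)$ with the following properties.
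\begin{enumerate}
\item For every unitary representation $\mu$ of $\Gamma$, the operator $|S|^{-1}\sum_s\mu(s)$ is at most $\theta$ on the orthogonal complement of the invariant vectors.
\item Let $M$ be a von Neumann algebra on $\cH$, let $\rho:\Gamma\to U(M)$ be a representation, and let $(v_s)_{s\in S}$ be unitaries in $M'$. If a unit vector $\zeta$ satisfies $\operatorname{Re}\,|S|^{-1}\sum_s\langle\rho(s)v_s\zeta,\zeta\rangle>\theta$, then the vector state $\omega_\zeta$ on $M$ is within $1/2$ of a normal $\Ad\rho$-invariant state.
\end{enumerate}
\end{lem}

\begin{proof}
By property (T), there is $\kappa>0$ such that, in any unitary representation $\mu$, each vector $\eta$ is within $\kappa^{-1}\max_s\|\mu(s)\eta-\eta\|$ of the invariant vectors. This gives (i) for all $\theta$ close to $1$.

In (ii), we have $\|\rho(s)v_s\zeta-\zeta\|\leq\delta:=(2|S|(1-\theta))^{1/2}$ for all $s$. Since $v_s\zeta$ and $\zeta$ define the same state on $M$, it follows that $\|\omega_\zeta\circ\Ad\rho(s)^*-\omega_\zeta\|\leq2\delta$. Pass to the standard form of $M$ \cite{Haa75}, let $\eta$ be the vector in the positive cone representing $\omega_\zeta$, and put $\mu(g)=\rho(g)J\rho(g)J$. The Powers--St{\o}rmer inequality gives $\|\mu(s)\eta-\eta\|^2\leq2\delta$. If $\theta$ is close enough to $1$, depending only on $\kappa$ and $|S|$, then $\eta$ is within $1/4$ of a $\mu$-invariant unit vector. The state of that vector is as required.
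\end{proof}

For unital $B$ and $E$, call a map $L:B^n\to B\otimes E$ \emph{affine} if $L(x)$ is a constant plus a finite sum of terms $ax_ib$ and $ax_i^*b$, with fixed $a,b\in B\otimes E$. An \emph{affine condition} is one of the form $\|L(x)\|\leq c$, or of the form $L(x)\leq0$ where $L$ takes self-adjoint values. It holds \emph{strictly} if $\|L(x)\|<c$, respectively if $L(x)\leq-\epsilon$ for some $\epsilon>0$. It induces a condition on $(B/I)^n$ for each ideal $I$.

\begin{lem}\label{lem:convex}
Suppose that finitely many affine conditions on $B^n$ hold strictly at some $z\in B^n$. Then every $y\in(B/I)^n$ satisfying the induced conditions lifts to an element of $B^n$ satisfying the original ones.
\end{lem}

\begin{proof}
Using $2\times2$ matrices and direct sums, we reduce to a single condition $L(x)\leq0$. The points $y_k=(1-2^{-k})y+2^{-k}\pi_I(z)$ satisfy the induced condition strictly. We construct lifts $x_k$ of $y_k$ that satisfy the condition strictly, with $x_0=z$ and $\|x_{k+1}-x_k\|\leq\|y_{k+1}-y_k\|$. Their limit is the required lift.

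Given $x_k$, let $d$ be a lift of $y_{k+1}-y_k$ of the same norm. There are $\epsilon>0$ and $c\in(I\otimes E)_+$ with $L(x_k)\leq-\epsilon$ and $L(x_k+d)\leq-\epsilon+c$. As $e$ runs through a quasicentral approximate unit of $I$, the element $L(x_k+(1-e)d)$ is asymptotic to
\[ e^{1/2}L(x_k)e^{1/2}+(1-e)^{1/2}L(x_k+d)(1-e)^{1/2}. \]
This is at most $-\epsilon+\|(1-e)^{1/2}c(1-e)^{1/2}\|$, which tends to $-\epsilon$. So we can take $x_{k+1}=x_k+(1-e)d$ for large $e$.
\end{proof}

\section{Germs of representations and their rigidity}

In this section $B$ is unital. A \emph{tuple} in $B$ is a family $x=(x_s)_{s\in S}$ of contractions with $x_{s^{-1}}=x_s^*$. It defines a self-adjoint contraction
\[ H(x)=|S|^{-1}\sum_{s\in S}x_su_s\in B\otimes D. \]
Given a family $\xi=(\xi_g)_{g\in\Gamma}$ in $B\otimes D$ with $Z:=\xi_1\geq0$, let $d_m(x,\xi)$ be the largest of the numbers
\[ \|(H(x)-\theta-Z)_+\|,\qquad \|(H(x)-\theta-Z)Z\|,\qquad \|x_s\xi_g-\xi_{sg}\|, \]
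where $s\in S$ and $|g|\leq m$. For fixed $\xi$, a bound on $d_m(x,\xi)$ amounts to finitely many affine conditions on $x$.

\begin{defn}
The family $\xi$ is a \emph{germ} over $B$ if there are tuples $x^m$ in $B$ with $d_m(x^m,\xi)\to0$. We then say that $(x^m)$ \emph{approximates} $\xi$.
\end{defn}

Equivalently, $\inf_xd_m(x,\xi)=0$ for each $m$. Unital $^*$-homomorphisms carry germs to germs.

Let $(x^m)$ approximate $\xi$. The element $h=(H(x^m)-\theta)_m$ of $(B\otimes D)_\infty$ satisfies $Z-h\geq0$ and $(Z-h)Z=0$, so $Z=h_+$. Hence
\begin{equation}\label{eq:limits}
Z=\lim_m\,(H(x^m)-\theta)_+,\qquad \xi_{s_1\cdots s_n}=\lim_m x^m_{s_1}\cdots x^m_{s_n}Z.
\end{equation}
In particular, each $\xi_g$ is a contraction, and $\|\xi_gb^*\|\leq\|bZ\|$ for $b\in B$.

Now represent $B\otimes D$ unitally on a Hilbert space $\cH$, and let $N=B''$. Let $p\in N$ be the projection onto the closed span of the sets $N'\xi_g\cH$, $g\in\Gamma$. For $y\in N'$ we have $x^m_sy\xi_g\to y\xi_{sg}$. So $x_s^mp$ converges strongly, and there are contractions $\rho(g)\in pNp$ with $\rho(g)y\xi_{g'}=y\xi_{gg'}$ and $\rho(s)=\lim_mx^m_sp$. They form a group with identity $p$, so $\rho$ is a unitary representation of $\Gamma$ in $pNp$. Put $H_\rho=|S|^{-1}\sum_s\rho(s)u_s$. Taking strong limits gives $H_\rho-\theta p-Z\leq0$ and $(H_\rho-\theta p-Z)Z=0$. Therefore
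\begin{equation}\label{eq:rho}
Z=(H_\rho-\theta p)_+,\qquad \xi_g=\rho(g)Z.
\end{equation}

Let $Q$ be the image of $(1-\theta)^{-1}Z$ in $B\otimes D_\Gamma$, and apply the above to a faithful representation of $B\otimes D_\Gamma$. Then $g\mapsto\rho(g)u_g$ is a representation of $\Gamma$ on $p\cH$. By \eqref{eq:rho} and Lemma \ref{lem:theta}(i), $Q$ is the projection onto its invariant vectors, so $\rho(g)Q=u_g^*Q$. We call $Q$ the \emph{projection of the germ}. In the norm of $B\otimes D_\Gamma$ we have
\begin{equation}\label{eq:Q}
x^m_sQ\to u_s^*Q,\qquad (H(x^m)-\theta)_+\to(1-\theta)Q.
\end{equation}

We need both $D$ and $D_\Gamma$: the spectral gap is present only over $D_\Gamma$, whereas Theorem \ref{thm:facts}(i) is available for $D$. The next lemma passes from one to the other.

\begin{lem}\label{lem:null}
Let $\xi$ be a germ over $B$ with projection $Q$. If $(b_k)$ is a bounded sequence in $B$ with $\|b_kQ\|\to0$, then $\|b_k\xi_g\|\to0$ for every $g\in\Gamma$.
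\end{lem}

\begin{proof}
Represent $B\otimes D$ faithfully, and let $N,p,\rho$ be as above. Let $\Omega$ be the set of normal $\Ad\rho$-invariant states on $M=pNp$. We first show that
\begin{equation}\label{eq:states}
\omega(pb^*bp)\leq\|bQ\|^2\qquad(\omega\in\Omega,\ b\in B).
\end{equation}
Take the GNS representation of $N$ for the state $\omega(p\,\cdot\,p)$, with cyclic vector $\eta$. By invariance, $u_g(a\eta)=a\rho(g)^*\eta$ defines a unitary representation of $\Gamma$ commuting with $N$. This gives a representation of $B\otimes D_\Gamma$. By normality,
\[ H(x^m)\eta=|S|^{-1}\sum_sx^m_s\rho(s)^*\eta\to\eta. \]
So $Q\eta=\eta$ by \eqref{eq:Q}, and \eqref{eq:states} follows.

Assume that $\|b_k\|\leq1$. Choose $\lambda_g>0$ with $\sum_g\lambda_g=1$, and put
\[ c_k=\sum_{g\in\Gamma}\lambda_g\,\rho(g)^*b_k^*b_k\rho(g)\in M. \]
By \eqref{eq:states}, $\omega(c_k)\leq\|b_kQ\|^2$ for all $\omega\in\Omega$. Regard $c=(c_k)$ as an element of $\mathcal B(p\cH)_\infty$, and let $e$ be its support projection in the bidual of that algebra. Then $e$ commutes with each $u_s$, because $c$ does. It also commutes with each $\rho(g)$, because it is the supremum of the $\rho(\Gamma)$-conjugates of the support of $(pb_k^*b_kp)_k$. So $e$ commutes with $H_\rho$.

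Fix $t>0$, and let $q_k\in M$ be the spectral projection of $c_k$ for $(t,\infty)$. For large $k$ we have $\omega(q_k)<1/2$ for all $\omega\in\Omega$. The state of a unit vector $\zeta\in q_k\cH$ is then at distance more than $1/2$ from each element of $\Omega$, so $\langle H_\rho\zeta,\zeta\rangle\leq\theta$ by Lemma \ref{lem:theta}(ii). It follows that $f(c)(H_\rho-\theta)f(c)\leq0$ for every continuous $f\geq0$ vanishing near $0$. Letting $f$ increase to the indicator function of $(0,\infty)$ gives $e(H_\rho-\theta)e\leq0$.

Since $e$ commutes with $H_\rho$, \eqref{eq:rho} now gives $eZ=0$, and so $cZ=0$. Finally, $\|b_k\xi_g\|^2\leq\lambda_g^{-1}\|Zc_kZ\|\to0$.
\end{proof}

We record two consequences.

\begin{lem}\label{lem:unique}
Two germs over $B$ with the same projection are equal.
\end{lem}

\begin{proof}
Let $(x^m)$ and $(y^m)$ approximate germs $\xi$ and $\xi'$, both with projection $Q$, and put $Z'=\xi'_1$. By \eqref{eq:Q}, $(x^m_s-y^m_s)Q\to0$. By Lemma \ref{lem:null},
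\begin{equation}\label{eq:same}
(x^m_s-y^m_s)\xi_g\to0,\qquad (x^m_s-y^m_s)\xi'_g\to0.
\end{equation}
So in $(B\otimes D)_\infty$, the elements $h=(H(x^m)-\theta)_m$ and $h'=(H(y^m)-\theta)_m$ satisfy $h'Z=hZ=Z^2$. Functional calculus gives $Z'Z=h'_+Z=Z^2$. Symmetrically, $ZZ'=Z'^2$. Taking adjoints yields $Z^2=Z'^2$, so $Z=Z'$. Now \eqref{eq:same} gives $\xi_g=\xi'_g$ by induction on $|g|$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $\xi$ be a germ over $B$ with projection $Q$, and let $T_k\in B$ be isometries such that $T_kQ$ converges to some $V$. Then the limits $\tilde\xi_g=\lim_kT_k\xi_gT_k^*$ exist and form a germ with projection $VV^*$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:null}, $(T_k-T_l)\xi_g\to0$ as $k,l\to\infty$. Also $\|\xi_g(T_k-T_l)^*\|\leq\|(T_k-T_l)Z\|\to0$. So the limits exist. For an isometry $T$ and a tuple $x$,
\[ H(TxT^*)-\theta-TZT^*=T(H(x)-\theta-Z)T^*-\theta(1-TT^*), \]
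and hence $d_m(TxT^*,T\xi T^*)\leq d_m(x,\xi)$. Since $d_m(y,T_k\xi T_k^*)\to d_m(y,\tilde\xi)$ uniformly over tuples $y$, the family $\tilde\xi$ is a germ. Its projection is $\lim_kT_kQT_k^*=VV^*$.
\end{proof}

Nearby projections are always equivalent in $B\otimes D_\Gamma$. For projections of germs, the equivalence can be implemented by contractions from $B$ alone.

\begin{lem}\label{lem:rigid}
Let $Q$ and $Q'$ be the projections of two germs over $B$, with $\|Q-Q'\|\leq1/2$. Then there are contractions $v_k\in B$ such that $v_kQ$ converges to an element $V$ with $V^*V=Q$ and $VV^*=Q'$.
\end{lem}

\begin{proof}
Let $(x^m)$ and $(y^m)$ approximate the two germs. In $B\otimes D_\Gamma$, put $K_m=(1+H(x^m))/2$ and $K_m'=(1+H(y^m))/2$. By \eqref{eq:Q},
\[ \limsup_m\|K_m^n-Q\|\leq((1+\theta)/2)^n\qquad(n\geq1), \]
and similarly for $K'_m$ and $Q'$. Define contractive maps $\Phi_m:B\to B$ by
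\[ \Phi_m(b)=\frac b2+\frac1{2|S|}\sum_{s\in S}y^m_s\,b\,(x^m_s)^*. \]
Since $(x^m_s)^*Q\to u_sQ$, we have $\Phi_m(b)Q-K'_mbQ\to0$, uniformly over contractions $b$. Hence $\Phi_m^n(1)Q-(K_m')^nQ\to0$ for each $n$. Symmetrically, $\Phi_m^n(1)^*Q'-K_m^nQ'\to0$. Choosing $m_k$ large enough, we obtain contractions $w_k=\Phi_{m_k}^k(1)$ with
\[ w_kQ\to Q'Q,\qquad w_k^*Q'\to QQ'. \]
Thus $w_k^*w_kQ\to QQ'Q$. It follows that $f(w_k^*w_k)Q\to f(QQ'Q)Q$ for every polynomial $f$, and so for every continuous $f$.

Take $f(t)=\max(t,1/2)^{-1/2}$. Then $v_k=w_kf(w_k^*w_k)$ is a contraction. Since $QQ'Q\geq Q/2$, we get
\[ v_kQ\to V:=Q'Q(QQ'Q)^{-1/2}, \]
with the inverse taken in the corner given by $Q$. Clearly $V^*V=Q$. The projection $VV^*$ is the range projection of $Q'Q$, which is $Q'$ because $Q'QQ'\geq Q'/2$.
\end{proof}

\section{Construction of $\ell$-open $C^*$-algebras}

We first show that the element $V$ of Lemma \ref{lem:rigid} can be lifted, provided that there is enough room orthogonal to its range.

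\begin{lem}\label{lem:room}
Let $B$ be a unital $C^*$-algebra containing an infinite sequence of orthogonal isometries, let $I$ be an ideal, and let $Q\in B\otimes D_\Gamma$ be a projection. Let $r_1,r_2,\dots$ be orthogonal isometries in $B/I$ such that $r_1$ lifts to an isometry. Suppose that $v_k\in B/I$ are contractions with $v_k\pi_I(Q)\to V$, where $V^*V=\pi_I(Q)$ and $r_j^*V=0$ for all $j$.

Then there are orthogonal isometries $R_j\in B$ lifting the $r_j$, and isometries $T_k\in B$, such that $R_j^*T_k=0$ for $k>j$ and $T_kQ$ converges to a lift of $V$.
\end{lem}

\begin{proof}
We say that an isometry $y$ is \emph{under} a projection $P$ if $Py=y$. We begin with the following claim.

\smallskip
$(*)$ \emph{Let $P\in B$ be a projection such that some $r_i$ lifts to an isometry $R$ under $P$. Let $y_1,\dots,y_n$ be orthogonal isometries under $\pi_I(P)$. Suppose that $n$ of the $r_j$ with $j\neq i$ are under $\pi_I(P)$ and orthogonal to all the $y_l$. Then $y_1,\dots,y_n$ lift to orthogonal isometries under $P$.}
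\smallskip

Write $n$-tuples of orthogonal isometries as rows. If two such rows $X,X'$ under $\pi_I(P)$ satisfy $X^*X'=0$, then
\[ X'=\exp\bigl(\tfrac\pi2(X'X^*-XX'^*)\bigr)X. \]
The exponent lifts to a skew-adjoint element of $PBP$. So if $X$ lifts to a row of orthogonal isometries under $P$, then so does $X'$. Now start from the row obtained by multiplying $n$ orthogonal isometries of $B$ on the left by $R$. Apply this observation twice, passing first to the given $r_j$ and then to the $y_l$. This proves $(*)$.

Next we choose isometries $t_k\in B/I$, orthogonal to $r_1,\dots,r_{k+5}$, with $\|t_k\pi_I(Q)-V\|\leq4^{-k}$. To do so, put $a_l=(1-\sum_{j\leq k+6}r_jr_j^*)v_l$. Then $a_l\pi_I(Q)\to V$, and so $(1-a_l^*a_l)^{1/2}\pi_I(Q)\to0$. We can therefore take
\[ t_k=a_l+r_{k+6}(1-a_l^*a_l)^{1/2} \]
for large $l$.

We now inductively construct orthogonal isometries
\[ R_1,\dots,R_{k-1},R_k',T_k\quad\text{lifting}\quad r_1,\dots,r_{k-1},r_k,t_k. \]
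The lift $R'_k$ is provisional, while the others are never changed. For $k=1$, apply $(*)$ with $P=1$, using $r_2,r_3$ as auxiliary isometries.

Given stage $k$, let $P=1-\sum_{j<k}R_jR_j^*-T_kT_k^*$. Apply $(*)$ with $R=R'_k$ and auxiliary isometries $r_{k+3},r_{k+4},r_{k+5}$. This lifts $r_k,r_{k+1},r_{k+2}$ to orthogonal isometries $R_k,R'_{k+1},R''$ under $P$. Let $P'$ be the complement of the sum of the range projections of $R_1,\dots,R_k,R'_{k+1},R''$. Then $T_k$ is under $P'$, and $t_{k+1}$ is under $\pi_I(P')$.

Put $\epsilon_k=2\cdot4^{-k}$. The affine conditions
\[ \|W\|\leq1,\qquad\|(W-T_k)Q\|\leq\epsilon_k \]
hold strictly at $(1-\epsilon_k/2)T_k$, and $t_{k+1}$ satisfies them in the quotient. By Lemma \ref{lem:convex}, $t_{k+1}$ has a lift $W$ satisfying them. Replacing $W$ by $P'W$, we may assume that $P'W=W$. Define
\[ T_{k+1}=W+R''(1-W^*W)^{1/2}. \]
This is an isometry orthogonal to $R_1,\dots,R_k,R'_{k+1}$, and it lifts $t_{k+1}$ because $1-W^*W\in I$. This completes stage $k+1$. Moreover,
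\[ \|(1-W^*W)^{1/2}Q\|^2=\|QT_k^*T_kQ-QW^*WQ\|\leq2\epsilon_k. \]
So $\|(T_{k+1}-T_k)Q\|\leq\epsilon_k+\sqrt{2\epsilon_k}$, which is summable. Hence $T_kQ$ converges, and its limit lifts $\lim_kt_k\pi_I(Q)=V$.
\end{proof}

Let $\cP$ be the universal unital $C^*$-algebra generated by tuples $x^1,x^2,\dots$ and orthogonal isometries $r_1,r_2,\dots$.

\begin{defn}
A unital $^*$-homomorphism $\psi:\cP\to B$ is \emph{admissible} if there is a germ $\xi$ over $B$ such that
\begin{equation}\label{eq:adm}
d_m(\psi(x^m),\xi)\leq1/m,\qquad\psi(r_j)^*\xi_1=0\qquad(m,j\geq1).
\end{equation}
\end{defn}

By \eqref{eq:limits}, the germ is determined by $\psi$. Maximal tensor products do not preserve inclusions, so we cannot simply impose \eqref{eq:adm} as relations on $\cP$. Instead we adjoin elements that certify it.

\begin{lem}\label{lem:universal}
There are a separable unital $C^*$-algebra $A$ and an admissible $\iota:\cP\to A$ with the following properties, for every admissible $\psi:\cP\to B$.
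\begin{enumerate}
\item $\psi$ factors through $\iota$.
\item If $\varphi:A\to B/I$ is a $^*$-homomorphism with $\varphi\circ\iota=\pi_I\circ\psi$, then $\varphi$ lifts to a $^*$-homomorphism $\overline\varphi:A\to B$ with $\overline\varphi\circ\iota=\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a unital $^*$-homomorphism $\Psi:\cP\otimes D\to E$ \emph{good} if some family $\xi$ in $E$ with $\xi_1\geq0$ satisfies \eqref{eq:adm}, computed with $\Psi(x^m_s)$, $\Psi(r_j)$ and $\Psi(u_s)$. As in \eqref{eq:limits}, the $\xi_g$ are then contractions in the image of $\Psi$. So goodness is preserved by products, by replacing $E$ with the image of $\Psi$, and by composition with unital $^*$-homomorphisms. Consequently, if $\cJ$ is the intersection of the kernels of all good maps, then $\Psi$ is good if and only if $\Psi(\cJ)=0$. Thus $\psi$ is admissible if and only if $\psi\otimes\id$ annihilates $\cJ$. By Theorem \ref{thm:facts}(i), the product of a sequence of admissible maps is admissible.

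Let $a$ be a strictly positive element of $\cJ$. For $j\geq1$, choose a self-adjoint $Y_j\in\cP\odot\mathbb C[\F]$ with $\|Y_j-(2-ja)\|\leq1$. If $\psi$ is admissible, then $\psi(Y_j)\geq1$ for all $j$. Conversely, if $\psi(Y_j)\geq-1$ for all $j$, then $\psi(a)\leq4/j$ for all $j$, so $\psi$ is admissible.

For a finite set $F\subset\F$ and a matrix $h\in M_F(B)$, put
\[ \Gr(h)=\sum_{f,f'\in F}h_{f,f'}\,u_{f^{-1}f'}. \]
The elements $\Gr(h)$ with $h\geq0$ are exactly the finite sums of elements $X^*X$ in $B\odot\mathbb C[\F]$. We claim that for each $j$ there are a nonempty finite set $F_j\subset\F$ and a constant $C_j$ such that every admissible $\psi:\cP\to B$ satisfies
\begin{equation}\label{eq:cert}
\psi(Y_j)=\Gr(h)\quad\text{for some }h\in M_{F_j}(B)\text{ with }0\leq h\leq C_j.
\end{equation}
Otherwise, for each $n$ there is an admissible $\psi_n$ for which this fails with the ball of radius $n$ and the constant $n$. The product of the $\psi_n$ is admissible. Applying Theorem \ref{thm:facts}(ii) to it and taking the $n$th coordinate, for large $n$, gives a contradiction.

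Let $G_j\subset\F$ be the union of $F_j^{-1}F_j$ and the support of $Y_j$. Let $A$ be the universal unital $C^*$-algebra generated by a unital image $\iota(\cP)$ of $\cP$ and the entries of self-adjoint matrices $h_j\in M_{F_j}(A)$, subject to
\begin{equation}\label{eq:rel}
0\leq h_j\leq C_j+1,\qquad\|(\Gr(h_j)-\iota(Y_j))_f\|\leq1/|G_j|\quad(f\in G_j).
\end{equation}
Here the subscript $f$ denotes the coefficient of $u_f$. These relations give $\iota(Y_j)\geq\Gr(h_j)-1\geq-1$, so $\iota$ is admissible. Property (i) follows from \eqref{eq:cert}.

For (ii), fix $j$ and replace $\iota$ by $\psi$ in \eqref{eq:rel}. Imposed on the real part of a matrix in $M_{F_j}(B)$, these relations are affine conditions on its entries. If $h$ is as in \eqref{eq:cert}, they hold strictly at $h+\epsilon1$ for small $\epsilon>0$. By Lemma \ref{lem:convex}, each $\varphi(h_j)$ has a self-adjoint lift satisfying them. These lifts, together with $\psi$, define $\overline\varphi$.
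\end{proof}

For the rest of this section and the next, $A$ is this algebra, and we omit $\iota$ from the notation for its elements. Let $\xi$ be the germ of $\iota$, and let $Q\in A\otimes D_\Gamma$ be its projection. For $\sigma\in\Irr$, put
\[ Q_\sigma=(\id\otimes\sigma)(Q)\in M_{\dim\sigma}(A). \]
For $\Lambda\subseteq\Irr$, let $A_\Lambda$ be the quotient of $A$ by the ideal generated by the entries of the $Q_\sigma$ with $\sigma\in\Lambda$.

\begin{thm}\label{thm:open}
$A_\Lambda$ is $\ell$-open for every $\Lambda\subseteq\Irr$.
\end{thm}

\begin{proof}
Let $\gamma:A_\Lambda\to B$ and $\varphi:A_\Lambda\to B/I$ be $^*$-homomorphisms, which we also regard as maps on $A$. We show that $\varphi$ lifts if it is close enough to $\pi_I\circ\gamma$.

If $\varphi(1)$ is close to $\pi_I(\gamma(1))$, then these projections are conjugate by a unitary close to $1$ in the unitization of $B/I$. Such a unitary is an exponential, so it lifts. After conjugating $\varphi$ and replacing $B$ by $\gamma(1)B\gamma(1)$, we may assume that $B$, $\gamma$ and $\varphi$ are unital. Since $Q$ is a norm limit of algebraic tensors, closeness on a suitable finite subset of $A$ ensures that
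\[ \|\varphi(Q)-\pi_I(\gamma(Q))\|\leq1/2,\qquad\|\varphi(r_1)-\pi_I(\gamma(r_1))\|<1. \]
The second inequality gives a lift $y$ of $\varphi(r_1)$ with $\|y-\gamma(r_1)\|<1$. Then $y(y^*y)^{-1/2}$ is an isometry lifting $\varphi(r_1)$.

Apply Lemma \ref{lem:rigid} to the germs $\pi_I(\gamma(\xi))$ and $\varphi(\xi)$ over $B/I$. We obtain contractions $v_k\in B/I$ with $v_k\pi_I(\gamma(Q))\to V$, where
\[ V^*V=\pi_I(\gamma(Q)),\qquad VV^*=\varphi(Q). \]
Since $r_j^*Q=0$, we have $\varphi(r_j)^*V=0$ for all $j$. Lemma \ref{lem:room}, applied to $\gamma(Q)$ and the $\varphi(r_j)$, now provides isometries $R_j$ and $T_k$ in $B$. By Lemma \ref{lem:transport},
\[ \tilde\xi_g=\lim_kT_k\gamma(\xi_g)T_k^* \]
defines a germ over $B$, and $R_j^*\tilde\xi_1=0$ for all $j$. The germ $\pi_I(\tilde\xi)$ has projection $VV^*=\varphi(Q)$, so it equals $\varphi(\xi)$ by Lemma \ref{lem:unique}.

Fix $m$, and consider the affine conditions $\|y_s\|\leq1$ and $d_m(y,\tilde\xi)\leq1/m$, the variables being the $y_s$ for the free generators $s$. Because $\tilde\xi$ is a germ, some tuple $z$ has $d_m(z,\tilde\xi)<1/m$. The conditions then hold strictly at $tz$ for $t<1$ close to $1$. The tuple $\varphi(x^m)$ satisfies them in the quotient, so by Lemma \ref{lem:convex} it lifts to a tuple $y^m$ with $d_m(y^m,\tilde\xi)\leq1/m$.

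The assignments $x^m\mapsto y^m$ and $r_j\mapsto R_j$ define an admissible map $\psi:\cP\to B$ with germ $\tilde\xi$, and $\psi$ lifts $\varphi\circ\iota$. By Lemma \ref{lem:universal}(ii), $\varphi$ lifts to some $\overline\varphi:A\to B$ with $\overline\varphi\circ\iota=\psi$. Then $\overline\varphi(\xi)=\tilde\xi$, so for $\sigma\in\Lambda$,
\[ \overline\varphi(Q_\sigma)=\lim_kT_k\gamma(Q_\sigma)T_k^*=0. \]
Hence $\overline\varphi$ factors through $A_\Lambda$, as required.
\end{proof}

\section{Failure of semiprojectivity}

The projections $Q_\sigma$ are detected by the following representations of $A$.

\begin{ex}\label{ex:rep}
Let $\sigma\in\Irr$, with conjugate representation $\overline\sigma$, and put $B_\sigma=\mathcal B(\mathbb C^{\dim\sigma}\oplus\ell^2)$. Set
\[ y_s=\overline\sigma(s)\oplus0,\qquad \xi'_g=(\overline\sigma(g)\oplus0)(H(y)-\theta)_+. \]
Then $\xi'_1=(H(y)-\theta)_+$ and $d_m(y,\xi')=0$ for all $m$. Sending every $x^m$ to $y$, and the $r_j$ to orthogonal isometries with ranges in $\ell^2$, therefore gives an admissible map. By Lemma \ref{lem:universal}(i), it extends to some $\varphi_\sigma:A\to B_\sigma$. For $\tau\in\Irr$, the element $\varphi_\sigma(Q_\tau)$ is the projection onto the invariant vectors of $\overline\sigma\otimes\tau$. By Schur's lemma, it is nonzero exactly when $\tau=\sigma$.
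\end{ex}

\begin{thm}\label{thm:notsp}
If $\Lambda$ is infinite, then $A_\Lambda$ is not weakly semiprojective and does not have the local lifting property.
\end{thm}

\begin{proof}
Choose distinct $\sigma_1,\sigma_2,\dots$ in $\Lambda$. Each $Q_\tau$ is annihilated by all but at most one of the $\varphi_{\sigma_n}$, so these maps induce a unital $^*$-homomorphism
\[ \varphi:A_\Lambda\to\prod_nB_{\sigma_n}\Big/\bigoplus_nB_{\sigma_n}. \]
Fix $m$ with $\epsilon:=1-\theta-1/m>0$. Let $E\subset A_\Lambda$ be the operator system spanned by $1$ and the $x^m_s$. By \eqref{eq:adm} we have $H(x^m)\leq\theta+\xi_1+1/m$, and $(\id\otimes\sigma_n)(\xi_1)=(1-\theta)Q_{\sigma_n}$ vanishes over $A_\Lambda$. Consequently, every c.p.c.\ map $\psi_n:E\to B_{\sigma_n}$ satisfies
\[ |S|^{-1}\sum_s\psi_n(x^m_s)\otimes\sigma_n(s)\leq1-\epsilon. \]
On the other hand, $|S|^{-1}\sum_s\varphi_{\sigma_n}(x^m_s)\otimes\sigma_n(s)$ has eigenvalue $1$. Therefore
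\[ \max_s\|\psi_n(x^m_s)-\varphi_{\sigma_n}(x^m_s)\|\geq\epsilon\qquad\text{for all }n. \]
It follows that, for any $N$, every c.p.c.\ map $E\to\prod_{n>N}B_{\sigma_n}$ has image in the quotient at distance at least $\epsilon$ from $\varphi$ on some $x^m_s$. Taking $N=0$ shows that the local lifting property fails. Taking the ideals $J_N=\bigoplus_{n\leq N}B_{\sigma_n}$ shows that weak semiprojectivity fails.
\end{proof}

There are continuum many infinite subsets of $\Irr$, so the next result completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:many}
Each $A_\Lambda$ is generated by three elements. A given separable $C^*$-algebra is homotopy equivalent to $A_\Lambda$ for at most countably many $\Lambda$.
\end{thm}

\begin{proof}
Let $(a_n)$ be dense in the unit ball of $A_\Lambda$. The isometries $w_n=r_1^nr_2$ are orthogonal, so $a=\sum_n2^{-n}w_na_nw_n^*$ satisfies $a_n=2^nw_n^*aw_n$. Thus $r_1$, $r_2$ and $a$ generate $A_\Lambda$.

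For $\psi\in\Hom(A,B)$, put $\Lambda(\psi)=\{\sigma\in\Irr:\psi(Q_\sigma)=0\}$. If $\|\psi(Q)-\psi'(Q)\|<1$, then $\Lambda(\psi)=\Lambda(\psi')$. So $\Lambda(\psi)$ is a homotopy invariant. When $B$ is separable, so is $B\otimes D_\Gamma$, and this invariant takes only countably many values on $\Hom(A,B)$.

The quotient map $q:A\to A_\Lambda$ has $\Lambda(q)=\Lambda$, since $\varphi_\sigma$ factors through $q$ whenever $\sigma\notin\Lambda$. If $\alpha:A_\Lambda\to B$ has a homotopy inverse $\beta$, then
\[ \Lambda\subseteq\Lambda(\alpha\circ q)\subseteq\Lambda(\beta\circ\alpha\circ q)=\Lambda. \]
So $\Lambda$ is one of those countably many values.
\end{proof}

\section{$\ell$-open $C^*$-algebras with the lifting property}

For unital $B$, let $\cL(B)$ be the algebra of adjointable operators on the Hilbert module $\ell^2(B)$. We identify $B\oplus\ell^2(B)$ with $\ell^2(B)$. Quotient maps between unital algebras induce $^*$-homomorphisms between these operator algebras. The proof below combines the uniform openness theorem of \cite{OT} with an Eilenberg swindle.

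\begin{thm}\label{thm:LP}
Let $A$ be a separable $\ell$-open $C^*$-algebra with the lifting property. Let $J_1\subseteq J_2\subseteq\cdots$ be ideals in a unital $C^*$-algebra $B$, put $J=\overline{\bigcup_nJ_n}$, and let $\varphi\in\Hom(A,B/J)$. Then there are $n$ and $^*$-homomorphisms $\alpha,\beta:A\to\cL(B/J_n)$ whose images $\dot\alpha,\dot\beta$ in $\cL(B/J)$ satisfy $\dot\beta=\varphi\oplus\dot\alpha$.
\end{thm}

\begin{proof}
By \cite[Theorem 3.1]{OT}, there are a finite set $\mathcal G\subset A$ and $\delta>0$ such that a $^*$-homomorphism from $A$ into any quotient is liftable whenever it is within $\delta$ on $\mathcal G$ of a liftable one.

Let $y:A\to B$ be a c.p.c.\ lift of $\varphi$. By Kasparov's Stinespring theorem \cite[Theorem 3]{Kas80}, $y$ is the compression of a $^*$-homomorphism $\alpha_0:A\to\cL(B)$ by the projection $e$ onto the first coordinate. Put
\[ d(a)=e\alpha_0(a)e+(1-e)\alpha_0(a)(1-e). \]
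The element $X=(1-e)\alpha_0(a)e$ has $X^*X=y(a^*a)-y(a)^*y(a)\in J$. So for large $n$, the images of $\alpha_0$ and $d$ in $\cL(B/J_n)$ are within $\delta/2$ on $\mathcal G$. Fix such an $n$, and work over $B/J_n$ from now on.

Let $\alpha=\alpha_0^{\oplus\infty}$. A permutation of coordinates gives a unitary $U$ with $Ud^{\oplus\infty}U^*=y\oplus d^{\oplus\infty}$. Hence $U\alpha U^*$ and $y\oplus\alpha$ are within $\delta$ on $\mathcal G$. Modulo the kernel of $\cL(B/J_n)\to\cL(B/J)$, the map $y\oplus\alpha$ is a $^*$-homomorphism, namely $\varphi\oplus\dot\alpha$. By the choice of $\mathcal G$ and $\delta$, it lifts to a $^*$-homomorphism $\beta$.
\end{proof}

\begin{rem}
The lifting property cannot be dropped from Theorem \ref{thm:LP}. Compressing $\beta$ to the first coordinate gives a c.p.c.\ lift of $\varphi$ to $B/J_n$, and the proof of Theorem \ref{thm:notsp} rules this out for $A_\Lambda$ when $\Lambda$ is infinite.
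\end{rem}

\end{document}
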